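\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kf}{K^{\mathrm f}}
\newcommand{\Vf}{V^{\mathrm f}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
\textbf{Social choice with transfers and without continuity}

\vspace{\baselineskip}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
A group chooses an alternative and makes monetary transfers among its members. Curello and Jindani characterise the Shapley value of the stand-alone game by six axioms, including Lipschitz continuity and anonymity. We show that the other four axioms, together with Borel measurability, characterise the \emph{random-order values of the stand-alone game}, among which symmetry selects the Shapley value. Measurability can be replaced by the requirement that nobody receive more than in her favourite alternative. It can be dropped if problems have finitely many alternatives or if there are two players. On the full domain with three or more players it cannot be dropped, even under anonymity.
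\end{quote}

\section{Introduction}

Suppose that a group must settle on one of several alternatives and that its members can compensate each other in money. As an illustration, let two firms choose a common technical standard. Standard $A$ is worth 12 to firm 1 and 2 to firm 2; standard $B$ is worth 4 to firm 1 and 6 to firm 2. Efficiency calls for $A$, so only the payment is left to decide. If firm 1 has priority, it secures the 12 it would get by choosing alone, and firm 2 is left with 2. If firm 2 has priority, it secures 6, and firm 1 is left with 8. Weighting the two orders equally gives $(10,4)$: standard $A$ is adopted and firm 1 pays 2 to firm 2.

The same recipe works in the general model of \citet{green83}. Each coalition claims the largest total utility that any alternative gives it, and these claims form the \emph{stand-alone game} \citep{moulin92}. The players arrive in a random order, and each is awarded the expected amount by which she raises the claim of those present. We call the result a \emph{random-order value of the stand-alone game}. When all orders are equally likely, it is the Shapley value.

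\citet[theorem 1]{cj25} prove that the Shapley value of the stand-alone game is the unique solution satisfying efficiency, the dummy property, additivity, monotonicity, anonymity, and Lipschitz continuity. We refer to the first four of these as the \emph{basic axioms}. Lipschitz continuity is imposed for the sake of the proof, which starts from an integral representation due to \citet{cg05}. It is natural to ask how much of it is needed, and what happens without anonymity.

We answer both questions. Theorem~\ref{thm:main} shows that a solution satisfies the basic axioms and is Borel measurable if and only if it is a random-order value; equal treatment of symmetric players then selects the Shapley value. It also gives a characterisation with no topological content, in which measurability is replaced by \emph{no free lunch}: no player gets more than in her favourite alternative. Theorem~\ref{thm:finite} shows that the basic axioms suffice by themselves on the domain of problems with finitely many alternatives. One might then hope that they always suffice. Theorem~\ref{thm:sharp} shows that, on the full domain, this is true for two players and false for three or more. Theorem~\ref{thm:surplus} treats alternatives that carry a surplus or deficit; it removes continuity and anonymity from the second theorem of \citet{cj25} and corrects the formula stated there.

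Like \citet{cg05} and \citet{cj25}, we work with support functions. From the latter we also take the idea that a change which can harm no player must, by efficiency, affect no player. However, no integral representation is available to us. For finite problems we instead decompose differences of support functions in the way that a coalitional game is decomposed into unanimity games. The main difficulty lies in passing to general problems, because monotonicity allows only one allocation to be added at a time and we may not take limits. We overcome it by an induction on the set of players along whose axes the problem has a polyhedral projection. In the measurable case the inductive step rests on a Baire-category argument.

Random-order values of coalitional games were characterised by \citet{weber88}, and we use his argument once we know that the solution depends only on the stand-alone game. Establishing this dependence is the substance of our proofs. \citet{green05} and \citet{chambers05} characterise families of two-player solutions. In a different model, in which subcoalitions have opportunities of their own, \citet{cj26} characterise the Shapley value by the axioms of \citet{shapley53} together with uniform continuity and individual rationality. We do not address that model.

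\section{Model, solutions, and examples}\label{sec:model}

The set of players is $N=\{1,\dots,n\}$, where $n\ge2$. For $x\in\R^n$ and $S\subseteq N$, write $x_S=\sum_{i\in S}x_i$. Let $e^i$ be the $i$th unit vector and let $e^S=\sum_{i\in S}e^i$.

A \emph{problem} is a nonempty, closed, convex set $B\subset\R^n$ that is bounded above and comprehensive (that is, $B-\R^n_+=B$). We denote the set of problems by $\B$ and give it the Hausdorff metric. We write $B^*$ for the strong Pareto frontier of $B$, and $B_{-i}$ for the projection of $B$ that deletes coordinate $i$. Every point of $B$ is weakly dominated by a point of $B^*$.

If $X$ is nonempty and bounded above, $\ch(X)$ is the smallest problem containing $X$. A problem is \emph{finite} if it equals $\ch(X)$ for a finite $X$, and $\F$ is the set of finite problems. By the Minkowski--Weyl theorem, a problem is finite if and only if it is a polyhedron.

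The \emph{stand-alone game} of $B$ is given by $v_B(S)=\sup_{x\in B}x_S$. A \emph{solution} on $\B$ (or on $\F$) assigns to each problem $B$ in that domain a vector $\psi(B)\in\R^n$ with $\psi_N(B)\le v_B(N)$. It is a \emph{random-order value} if there is a probability distribution over orderings of $N$, independent of $B$, such that
\begin{equation}\label{eq:rov}
\psi_i(B)=\mathbb{E}\big[v_B(S_i\cup i)-v_B(S_i)\big]
\end{equation}
for all $i$ and $B$, where $S_i$ is the set of predecessors of $i$. The uniform distribution gives the \emph{Shapley value}, denoted $\Sh$.

The following two examples reappear in the proofs.

\begin{example}[Assigning a chore]\label{ex:chore}
One member of a nonempty coalition $T$ must perform a task at a cost of 1, so that $B_T=\ch\{-e^i:i\in T\}$. The claim of $S$ is $-1$ if $T\subseteq S$ and zero otherwise. A random-order value charges each member of $T$ the probability that she is the last member of $T$ to arrive, and charges the other players nothing.
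\end{example}

\begin{example}[Supplying a public good]\label{ex:public}
Player 1 can supply any quantity $y\in[0,1]$ of a good, which yields a benefit of $y$ to each of players 2 and 3. Her marginal cost is the quantile function of a distribution $\kappa$ on $[1,2]$. Any other players are unaffected. The resulting problem $B$ satisfies
\begin{equation}\label{eq:public}
\sup_{x\in B}p\cdot x=\int(p_2+p_3-zp_1)^+\,d\kappa(z)\qquad\text{for all }p\in\R^n_+.
\end{equation}
If $\kappa$ has no atoms, then $B$ is not finite.
\end{example}

\section{Axioms and results}\label{sec:main}

The four \emph{basic axioms} are exactly as in \citet{cj25}. Each is required for all problems in the domain of the solution.

\begin{axiom}[Efficiency]
$\psi_N(B)=v_B(N)$.
\end{axiom}

\begin{axiom}[Dummy property]
If $x_i=0$ for all $x\in B^*$, then $\psi_i(B)=0$.
\end{axiom}

\begin{axiom}[Additivity]
$\psi(B+C)=\psi(B)+\psi(C)$.
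\end{axiom}

\begin{axiom}[Monotonicity]
If $y\in B$, $x_i\ge y_i$, and $x_j=y_j$ for all $j\ne i$, then $\psi_i(\ch(B\cup\{x\}))\ge\psi_i(B)$.
\end{axiom}

A solution is \emph{anonymous} if it commutes with permutations of the players. The next axiom is weaker.

\begin{axiom}[Symmetry]
If $B$ is invariant under the exchange of coordinates $i$ and $j$, then $\psi_i(B)=\psi_j(B)$.
\end{axiom}

Either of the last two axioms will take the place of Lipschitz continuity.

\begin{axiom}[Measurability]
$\psi$ is Borel measurable.
\end{axiom}

Every continuous solution is measurable, as is every pointwise limit of a sequence of measurable solutions.

\begin{axiom}[No free lunch]
$\psi_i(B)\le\sup_{x\in B}x_i$ for each $i\in N$.
\end{axiom}

No free lunch is due to \citet{moulin85}. It is one half of the axiom of compromise, which \citet{cj25} impose in their model with surpluses.

We can now state the main result.

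\begin{theorem}\label{thm:main}
For a solution $\psi$ on $\B$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\psi$ satisfies the basic axioms and measurability;
\item[(b)] $\psi$ satisfies the basic axioms and no free lunch;
\item[(c)] $\psi$ is a random-order value.
\end{enumerate}
The Shapley value is the only such solution that satisfies symmetry.
\end{theorem}

On finite problems neither additional axiom is needed.

\begin{theorem}\label{thm:finite}
A solution on $\F$ satisfies the basic axioms if and only if it is a random-order value. The Shapley value is the only such solution that satisfies symmetry.
\end{theorem}

Section~\ref{sec:existence} checks that random-order values satisfy the axioms and deals with symmetry. Sections~\ref{sec:finite} and~\ref{sec:general} prove the converse for finite and general problems, respectively. The appendix shows that the axioms are independent when $n\ge3$.

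\subsection{Proof that the solutions satisfy the axioms}\label{sec:existence}

We begin with notation that is used throughout. The \emph{support function} of $B$ is $h_B(p)=\sup_{x\in B}p\cdot x$, defined for $p\in\R^n_+$; thus $v_B(S)=h_B(e^S)$. Let $K$ be the set of continuous, convex, positively homogeneous functions on $\R^n_+$. We identify homogeneous functions with their restrictions to the simplex $\Delta=\{p\in\R^n_+:p_N=1\}$, so that $K$ is also the set of continuous convex functions on $\Delta$.

The map $B\mapsto h_B$ is a bijection from $\B$ onto $K$, and $B=\{x:p\cdot x\le h_B(p)\text{ for all }p\in\R^n_+\}$.\footnote{The finite, closed, sublinear functions on $\R^n_+$ are exactly the support functions of problems, and they are continuous because a finite convex function on a simplex is upper semicontinuous \citep[theorems 13.2 and 10.2]{rock70}.} Under this bijection, sums correspond to sums, inclusion to the pointwise order, $\ch(B\cup C)$ to the pointwise maximum $h_B\vee h_C$, and Hausdorff convergence to uniform convergence on $\Delta$. Finite problems correspond to the set $\Kf$ of maxima of finitely many linear functions.

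Let $V=K-K$ and $\Vf=\Kf-\Kf$. These vector spaces are closed under pointwise maxima and minima, since $(u-w)^+=u\vee w-w$. For $i\in N$, define
\[
(P_if)(p)=f(p-p_ie^i).
\]
The operators $P_i$ are linear and idempotent, commute with each other and with pointwise maxima, and preserve $K$ and $\Kf$. We record two facts about them.

First, $x_i=0$ for all $x\in B^*$ if and only if $P_ih_B=h_B$. The `only if' part holds because $h_B(p)=\sup_{x\in B^*}p\cdot x$. Conversely, if $P_ih_B=h_B$ and $x\in B$, then $x_i\le h_B(e^i)=0$ and $x-x_ie^i\in B$, so that $x\in B^*$ requires $x_i=0$.

Second, if $B\in\B$ and $F\in\F$, then
\begin{equation}\label{eq:proj}
P_ih_B\le P_ih_F\quad\text{implies}\quad B_{-i}\subseteq F_{-i}.
\end{equation}
This is because $F_{-i}$ is a finite problem in $\R^{N\setminus i}$ whose support function is the restriction of $h_F$ to $\{p_i=0\}$.

Now let $\psi$ be a random-order value. It is efficient because marginal claims telescope, and it satisfies the dummy property by the first fact. It is additive and Lipschitz continuous, hence measurable, because each map $B\mapsto h_B(e^S)$ is. Adding a point as in the monotonicity axiom leaves the claims of coalitions without $i$ unchanged and lowers no claim, so $\psi$ is monotonic. No free lunch follows from $v_B(S\cup i)\le v_B(S)+v_B(\{i\})$.

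The Shapley value is anonymous, hence symmetric. Conversely, a symmetric random-order value charges $1/|T|$ to each member of $T$ in Example~\ref{ex:chore}, and so agrees with $\Sh$ at every $B_T$. The games $v_{B_T}$ are the negatives of the unanimity games, so they span the space of coalitional games \citep{shapley53}. Since \eqref{eq:rov} is linear in the game, the solution is $\Sh$.

\subsection{Proof that no other solution satisfies the axioms: finite problems}\label{sec:finite}

Let $\psi$ satisfy the basic axioms on $\F$ or on $\B$.

\begin{lemma}\label{lem:mon}
If $B$ is in the domain of $\psi$, $Q\in\F$, $B\subseteq Q$, and $Q_{-i}\subseteq B_{-i}$, then $\psi_i(Q)\ge\psi_i(B)$.
\end{lemma}

\begin{proof}
Write $Q=\ch\{x^1,\dots,x^m\}$. Each $x^k$ agrees outside coordinate $i$ with some $y^k\in B$, and we may take $y^k_i\le x^k_i$ because $B$ is comprehensive. Adding $x^1,\dots,x^m$ to $B$ one at a time produces $Q$, and monotonicity applies at each step.
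\end{proof}

By additivity, $L(h_B-h_C)=\psi(B)-\psi(C)$ is a well-defined additive map from $\Vf$ to $\R^n$. For all $f\in\Vf$ and $i\in N$,
\begin{align}
&\textstyle\sum_{j\in N}L_j(f)=f(e^N),\tag{E}\\
&L_i(P_if)=0,\text{ and}\tag{D}\\
&L_i(f)\ge0\ \text{ if $f\ge0$ and $P_if=0$.}\tag{M}
\end{align}
Here (E) is efficiency, (D) is the dummy property, and (M) follows from \eqref{eq:proj} and Lemma~\ref{lem:mon}. The rest of the argument uses no other property of $\psi$.

\medskip
\emph{Step 1:} We show that if $f\in\Vf$ and $f(e^S)=0$ for all $S\subseteq N$, then $L(f)=0$.

Expanding the product of the identities $I=(I-P_j)+P_j$ gives
\[
f=\sum_{T\subseteq N}f_T,\qquad\text{where}\quad f_T=\prod_{j\in T}(I-P_j)\prod_{j\notin T}P_j\,f .
\]
We have $P_jf_T=0$ for $j\in T$ and $P_jf_T=f_T$ for $j\notin T$. Also $f_T(e^N)=0$, since it is a signed sum of values $f(e^S)$. Let $g\in\Vf$ be the positive or the negative part of $f_T$. Then $g$ is nonnegative and inherits these three properties. So $L_j(g)\ge0$ for $j\in T$ by (M), $L_j(g)=0$ for $j\notin T$ by (D), and $\sum_jL_j(g)=0$ by (E). Hence $L(g)=0$. It follows that $L(f_T)=0$ for every $T$, and so $L(f)=0$.

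\medskip
\emph{Step 2:} We show that $L_i$ is a nonnegative combination of $i$'s marginal claims.

For nonempty $S\subseteq N$, define $g_S\in\Vf$ by
\[
g_S(p)=\Big(\min_{k\in S}p_k-\max_{k\notin S}p_k\Big)^+,
\]
where an empty maximum is zero. Then $g_S(e^T)$ is 1 if $T=S$ and 0 otherwise. If $i\in S$, then $P_ig_S=0$. By (M), the additive function $c\mapsto L_i(cg_S)$ is nonnegative for $c\ge0$. It is therefore monotone, and so equals $c\,a_i(S)$ for some $a_i(S)\ge0$.

For any $f\in\Vf$, the function
\[
f-P_if-\sum_{S\ni i}\big(f(e^S)-f(e^{S\setminus i})\big)g_S
\]
vanishes at every $e^T$. Step 1 and (D) therefore give
\begin{equation}\label{eq:marg}
L_i(f)=\sum_{S\ni i}a_i(S)\big(f(e^S)-f(e^{S\setminus i})\big).
\end{equation}

\emph{Step 3:} Following \citet{weber88}, we construct the random order.

Let $a(S)=\sum_{i\in S}a_i(S)$. Applying (E) and \eqref{eq:marg} to $g_S$ shows that $a(N)=1$ and that $a(S)=\sum_{i\notin S}a_i(S\cup i)$ for every nonempty $S\ne N$. Starting from $N$, remove the players one by one: when $S$ remains, remove $i\in S$ with probability $a_i(S)/a(S)$, or arbitrarily if $a(S)=0$. By downward induction on $|S|$, the process visits $S$ with probability $a(S)$ and moves from $S$ to $S\setminus i$ with probability $a_i(S)$. Let the players arrive in the reverse of the order of removal. Then \eqref{eq:marg} with $f=h_B$ is \eqref{eq:rov}. This proves Theorem~\ref{thm:finite}.

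\subsection{Proof that no other solution satisfies the axioms: general problems}\label{sec:general}

Let $\psi$ satisfy the basic axioms on $\B$. By Theorem~\ref{thm:finite}, it agrees on $\F$ with a random-order value $R$. Define the additive map $\theta:V\to\R^n$ by
\[
\theta(h_B-h_C)=\big(\psi(B)-R(B)\big)-\big(\psi(C)-R(C)\big).
\]
Then $\sum_i\theta_i=0$, $\theta_i\circ P_i=0$, and $\theta$ vanishes on $\Vf$. We must show that $\theta=0$.

For $S\subseteq N$, let $K_S$ be the set of $u\in K$ such that, for each $i\in S$, there is a $q\in\Kf$ with $q\le u$ and $P_iq=P_iu$. In words, for each $i\in S$, finitely many alternatives generate everything that the players other than $i$ can obtain. The set $K_S$ contains $\Kf$ and is closed under sums, positive multiples, finite maxima, and every $P_j$; in each case, apply the same operation to the functions $q$. Hence $V_S=K_S-K_S$ is a vector space that is closed under maxima, minima, and every $P_j$. Note that $V_\emptyset=V$.

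We will prove that $\theta$ vanishes on $V_S$ by downward induction on $|S|$. The first lemma handles the players in $S$.

\begin{lemma}\label{lem:inside}
If $u\in K_S$ and $i\in S$, then $\theta_i(u)\le0$.
\end{lemma}

\begin{proof}
Let $u=h_B$. There is a finite problem $F\subseteq B$ with $P_ih_F=P_ih_B$, and $F_{-i}=B_{-i}$ by \eqref{eq:proj}. Let
\[
Q=\{x\in\R^n:x_{-i}\in F_{-i}\text{ and }x_T\le v_B(T)\text{ for all }T\subseteq N\}.
\]
This polyhedron contains $B$, is comprehensive, and is bounded above, so $Q\in\F$. Moreover $Q_{-i}\subseteq B_{-i}$ and $v_Q=v_B$. By Lemma~\ref{lem:mon}, $\psi_i(B)\le\psi_i(Q)=R_i(Q)=R_i(B)$.
\end{proof}

Since the coordinates of $\theta$ sum to zero, Lemma~\ref{lem:inside} implies that $\theta$ vanishes on $V_N$.

Say that $f$ \emph{vanishes near face $j$} if, for some $\delta>0$, it is zero on $\{p\in\Delta:p_j\le\delta\}$.

\begin{lemma}\label{lem:face}
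If $f\in V_S$ vanishes near face $j$, then $f\in V_{S\cup j}$.
\end{lemma}

\begin{proof}
Write $f=u-w$ with $u,w\in K_S$, and let $M$ bound $|u|$ and $|w|$ on $\Delta$. Let $\ell(p)=M(1-2p_j/\delta)$ for $p\in\Delta$; this extends to a linear function. Where $p_j\ge\delta$ we have $\ell\le u$ and $\ell\le w$, and where $p_j\le\delta$ we have $u=w$. Hence $f=u\vee\ell-w\vee\ell$. Both terms lie in $K_S$, are at least $\ell$, and equal $\ell$ where $p_j=0$. So both lie in $K_{S\cup j}$.
\end{proof}

The players outside $S$ are handled by either of our two additional axioms. We start with no free lunch.

\begin{lemma}\label{lem:nfl}
Let $j\notin S$ and suppose that $\theta$ vanishes on $V_{S\cup j}$. If $\psi$ satisfies no free lunch, then $\theta_j(u)\le0$ for every $u\in K_S$.
\end{lemma}

\begin{proof}
Let $u=h_B$. Adding a linear function to $u$ affects neither $\theta(u)$ nor membership of $K_S$, so we may assume that $\sup_{x\in B}x_j=0$. Fix $\varepsilon>0$. For each $T\subseteq N\setminus j$, choose $x^T\in B$ with $x^T_T\ge v_B(T)-\varepsilon$. Obtain $y^T$ from $x^T$ by lowering every coordinate other than $j$ by $\varepsilon$ and then setting $y^T_j=0$. Let $B'$ be the smallest problem containing $B$ and all the points $y^T$. Then $h_{B'}\in K_S$.

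If $p\in\Delta$ and $p_j=0$, then $p\cdot y^T\le u(p)-\varepsilon$. By uniform continuity, $h_{B'}-u$ vanishes near face $j$. Lemma~\ref{lem:face} then gives $\theta(u)=\theta(h_{B'})$.

By no free lunch, $\psi_j(B')\le0$. On the other hand, for every $T\subseteq N\setminus j$ we have $v_{B'}(T)=v_B(T)$ and $v_{B'}(T\cup j)\ge v_B(T)-n\varepsilon$, so $R_j(B')\ge-n\varepsilon$. Thus $\theta_j(u)\le n\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

For measurability we need the following standard fact, whose version for probabilities is credited to Pincus \citep[see][p.~810]{schechter97}. We give the power set of a countable set its usual product topology.

\begin{lemma}\label{lem:baire}
Let $E$ be countably infinite and let $m:2^E\to\R$ be finitely additive, Borel measurable, and zero on finite sets. Then $m(E)=0$.
\end{lemma}

\begin{proof}
Each set $\{A:m(A)\le r\}$ is Borel and is unaffected by finite changes to $A$. By the topological zero--one law, every such set is meagre or comeagre \citep[theorem 8.47]{kechris95}. Letting $r$ range over the rationals, we find that $m$ equals a constant $c$ on a comeagre set.

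Let $d\in\{2,3\}$. For each $l\le d$, the map $\omega\mapsto\omega^{-1}(l)$ from $\{1,\dots,d\}^E$ to $2^E$ is continuous and open, so preimages of comeagre sets are comeagre. By Baire's theorem, $E$ can be partitioned into $d$ sets each of which has $m$-value $c$. Hence $2c=m(E)=3c$, and $m(E)=0$.
\end{proof}

\begin{lemma}\label{lem:meas}
Let $j\notin S$ and suppose that $\theta$ vanishes on $V_{S\cup j}$. If $\psi$ is measurable, then $\theta_j(u)=0$ for every $u\in K_S$.
\end{lemma}

\begin{proof}
As before, assume that $u(e^j)=0$. Let $f=P_ju-u\in V_S$. By subadditivity of $u$, $f\ge0$. Also $f=0$ where $p_j=0$, and $\theta_j(f)=-\theta_j(u)$. We cut $f$ into countably many pieces, each vanishing near face $j$, in such a way that Lemma~\ref{lem:baire} applies. All functions below are defined on $\Delta$.

\medskip
\emph{Step 1:} We construct the cutting functions.

By uniform continuity, there are $c>0$ and $1=t_1>t_2>\dots>0$ such that $t_{k+1}\le t_k/4$ and $f(p)\le c2^{-k}$ whenever $p_j\le t_k$. Define
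\begin{align*}
\alpha_k(p)&=c2^{-k}\big[(2-p_j/t_k)^++(1-2p_j/t_{k+1})^+\big],\\
\beta_k(p)&=c2^{-k}\big[(1-p_j/t_k)^++(2-2p_j/t_{k+1})^+\big],
\end{align*}
and $\tau_k=\alpha_k-\beta_k$. The functions $\alpha_k$ and $\beta_k$ lie in $\Kf$ and take values in $[0,3c2^{-k}]$. The function $\tau_k$ is nonnegative, equals $c2^{-k}$ when $t_{k+1}\le p_j\le t_k$, and is zero unless $t_{k+1}/2<p_j<2t_k$. Consequently $f\le\sum_k\tau_k$, and $\tau_k$ and $\tau_l$ are never both positive if $|k-l|\ge2$.

For a set $A$ of positive integers, let $\alpha_A$, $\beta_A$, and $\tau_A$ be the corresponding sums over $k\in A$. The series converge uniformly in both $p$ and $A$. So $\alpha_A$ and $\beta_A$ lie in $K$ and depend continuously on $A$, and $\tau_A\in V$.

\medskip
\emph{Step 2:} Let $E$ be the set of odd or the set of even positive integers. We show that $\theta_j(g\wedge\tau_E)=0$ whenever $g\in V$ is nonnegative and $g\wedge\tau_k\in V_S$ for all $k\in E$.

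Define $m(A)=\theta_j(g\wedge\tau_A)$ for $A\subseteq E$. The functions $\tau_k$ with $k\in E$ are positive on disjoint sets, so $m$ is finitely additive. Each $g\wedge\tau_k$ vanishes near face $j$, so $m(\{k\})=0$ by Lemma~\ref{lem:face} and our hypothesis. Finally, write $g=w-w'$ with $w,w'\in K$. Then
\[
g\wedge\tau_A=(w+\alpha_A)-\big[(w'+\alpha_A)\vee(w+\beta_A)\big].
\]
The two terms on the right are continuous functions of $A$ with values in $K$. The restriction of $\theta_j$ to $K$ is Borel, because $\psi$ is Borel and $R$ is continuous. Hence $m$ is Borel, and $m(E)=0$ by Lemma~\ref{lem:baire}.

\medskip
\emph{Step 3:} We apply Step 2 twice.

Let $g=(f-\tau_{\mathrm{odd}})^+\in V$. Since $f\le\tau_{\mathrm{odd}}+\tau_{\mathrm{even}}$, we have $g\le\tau_{\mathrm{even}}$, and so
\[
f=f\wedge\tau_{\mathrm{odd}}+g\wedge\tau_{\mathrm{even}}.
\]
For odd $k$, $f\wedge\tau_k\in V_S$. For even $k$, $g\wedge\tau_k=(f-\tau_{k-1}-\tau_{k+1})^+\wedge\tau_k\in V_S$. By Step 2, $\theta_j(f)=0$.
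\end{proof}

To finish, assume (a) or (b) of Theorem~\ref{thm:main}. We know that $\theta$ vanishes on $V_N$. Let $S\ne N$ and suppose that $\theta$ vanishes on $V_{S\cup j}$ for every $j\notin S$. If $u\in K_S$, then $\theta_i(u)\le0$ for $i\in S$ by Lemma~\ref{lem:inside}, and for $i\notin S$ by Lemma~\ref{lem:nfl} or Lemma~\ref{lem:meas}. These numbers sum to zero, so $\theta(u)=0$. By induction, $\theta$ vanishes on $V_\emptyset=V$. Hence $\psi=R$, which proves Theorem~\ref{thm:main}.

\section{The basic axioms alone}\label{sec:sharp}

We now ask whether measurability and no free lunch can both be omitted from Theorem~\ref{thm:main}. The answer depends on the number of players.

\begin{theorem}\label{thm:sharp}
If $n=2$, every solution on $\B$ that satisfies the basic axioms is a random-order value. If $n\ge3$, there is an anonymous solution on $\B$ that satisfies the basic axioms and is not a random-order value.
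\end{theorem}

In particular, the continuity axiom in theorem 1 of \citet{cj25} is redundant if and only if $n=2$.

\subsection{Proof for two players}

Let $N=\{i,j\}$ and define $\theta$ as in Section~\ref{sec:general}. Lemmas~\ref{lem:inside} and~\ref{lem:face} use only the basic axioms, so they remain available and $\theta$ vanishes on $V_N$.

Let $u\in K$. Subtracting a linear function, we may assume that $u(e^i)=u(e^j)=0$, so that $u\le0$. For $k\ge1$, let $u_k=u\vee(-2^{-k}p_i)$. Since $-2^{-k}p_i\le u_k\le0$, we have $u_k\in K_{\{i\}}$. Since $u(e^i)=0$, the difference $u_k-u$ vanishes near face $j$, and so lies in $V_{\{j\}}$ by Lemma~\ref{lem:face}. Hence $u\in V_{\{i\}}+V_{\{j\}}$. As the roles of $i$ and $j$ can be exchanged, it suffices to show that $\theta(u)=0$ when $u\in K_{\{i\}}$.

In that case $u_k-u\in V_N$ by Lemma~\ref{lem:face}, so $\theta(u_k)=\theta(u)$. For $m\ge0$, let $w_m=\sum_{k>m}u_k$. The series converges uniformly and $-2^{-m}p_i\le w_m\le0$, so $w_m\in K_{\{i\}}$. By Lemma~\ref{lem:inside},
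\[
\theta_i(w_0)=m\,\theta_i(u)+\theta_i(w_m)\le m\,\theta_i(u)
\]
for every $m$. Hence $\theta_i(u)\ge0$. Lemma~\ref{lem:inside} gives the reverse inequality, and $\theta_j=-\theta_i$, so $\theta(u)=0$.

\subsection{Proof for three or more players}

We perturb the Shapley value by a term that records how the curvature of the support function behaves as one player's weight tends to zero.

Let $\kappa$ be the law of $2-\sum_{m\ge1}\epsilon_m10^{-m}$, where the $\epsilon_m$ are independent and uniform on $\{0,1\}$. It has no atoms. Let $\Gamma$ be its support, and put $t_k=2\cdot10^{-k}$ and $\Gamma_k=\Gamma-t_k$ for $k\ge1$. The sets $\Gamma_k$ are compact subsets of $[1,2]$. They are pairwise disjoint, because a point of $2-\Gamma_k$ has $k$th decimal digit 2 or 3 and all its other digits 0 or 1. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers.

Let $a,b,c$ be distinct players. For $u\in K$ and $t\ge0$, define a convex function on $(0,\infty)$ by
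\[
u_t(s)=u(e^a+se^b+te^c),
\]
and let the measure $\nu^u_t$ be its distributional second derivative. As $t\to0$, $u_t\to u_0$ locally uniformly. So $\int\varphi\,d\nu^u_t\to\int\varphi\,d\nu^u_0$ for smooth, compactly supported $\varphi$, and in particular the masses $\nu^u_{t_k}([1,2])$ are bounded. By the Riesz representation theorem, there is a unique finite measure $\mu^u$ on $[1,2]$ such that
\[
\int\varphi\,d\mu^u=\lim_{k\to\mathcal U}\int_{\Gamma_k}\varphi\,d\nu^u_{t_k}
\]
for all continuous $\varphi$. Testing against nonnegative smooth functions shows that $\mu^u\le\nu^u_0$.

Let $\lambda^u$ be the nonatomic part of $\mu^u$, and let $\Lambda_{abc}(u)\ge0$ be its total mass. Since $\lambda^u\le\nu^u_0$ and $\lambda^u$ has no atoms,
\begin{equation}\label{eq:affine}
\lambda^u(J)=0\quad\text{for every interval $J$ on which $u_0$ is affine.}
\end{equation}

\begin{lemma}\label{lem:Lambda}
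The map $\Lambda_{abc}$ is additive on $K$. Moreover, for $u\in K$:
\begin{enumerate}
\item[(i)] if $P_au=u$ or $P_cu=u$, then $\Lambda_{abc}(u)=0$;
\item[(ii)] if $\ell$ is linear, then $\Lambda_{abc}(u\vee\ell)\le\Lambda_{abc}(u)$, with equality if $P_c\ell\le P_cu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each operation in the definition of $\Lambda_{abc}$ is additive.

For (i), if $P_au=u$, then $u_0(s)=su(e^b)$ is affine and \eqref{eq:affine} applies. If $P_cu=u$, then $\nu^u_{t_k}=\nu^u_0$ for all $k$. The sets $\Gamma_k$ are disjoint subsets of $[1,2]$, so $\nu^u_0(\Gamma_k)\to0$ and $\mu^u=0$.

For (ii), let $w=u\vee\ell$ and $J=\{s>0:u_0(s)\le\ell_0(s)\}$. By convexity, $J$ is a (possibly empty or degenerate) interval, and it is closed in $(0,\infty)$. Each point outside $J$ has a neighbourhood on which $w_{t_k}=u_{t_k}$ for all large $k$. Hence $\mu^w$ and $\mu^u$ agree outside $J$, as do $\lambda^w$ and $\lambda^u$. On $J$, $w_0=\ell_0$ is affine, so $\lambda^w(J)=0$. Therefore
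\[
\Lambda_{abc}(w)=\Lambda_{abc}(u)-\lambda^u(J).
\]
If $P_c\ell\le P_cu$, then $u_0=\ell_0$ on $J$, and $\lambda^u(J)=0$ by \eqref{eq:affine}.
\end{proof}

Now define
\begin{equation}\label{eq:counter}
\psi(B)=\Sh(B)+\frac1{n^3}\sum_{(a,b,c)}\Lambda_{abc}(h_B)\,(e^c-e^a),
\end{equation}
where the sum is over ordered triples of distinct players. This solution is efficient, additive, and anonymous. The perturbation of player $i$'s payoff involves only the triples with $a=i$ or $c=i$, so the dummy property follows from part (i) of Lemma~\ref{lem:Lambda}.

For monotonicity, let $x$ be as in the axiom and let $\ell(p)=p\cdot x$. Then $P_i\ell\le P_ih_B$, and adding $x$ to $B$ replaces $h_B$ by $h_B\vee\ell$. By part (ii), the terms with $c=i$ do not change. The terms with $a=i$, which enter $\psi_i$ negatively, weakly decrease. Since $\Sh$ is monotonic, so is $\psi$.

Finally, let $B$ be the problem of Example~\ref{ex:public} with the present $\kappa$, and let $u=h_B$. For the triple $(1,2,3)$, equation \eqref{eq:public} gives $u_t(s)=\int(s+t-z)^+d\kappa(z)$. So $\nu^u_{t_k}$ is $\kappa$ translated by $-t_k$, which is concentrated on $\Gamma_k$. Hence $\mu^u=\kappa$ and $\Lambda_{123}(u)=1$.

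On the other hand, for $s\in[1,2]$, the value $u(e^3+se^b)$ is $0$ if $b=1$, $1+s$ if $b=2$, and $1$ if $b>3$. By \eqref{eq:affine}, $\Lambda_{3bc}(u)=0$ for all $b$ and $c$. Thus $\psi_3(B)\ge\Sh_3(B)+n^{-3}$. Being symmetric and different from $\Sh$, the solution $\psi$ is not a random-order value. This proves Theorem~\ref{thm:sharp}.

\begin{remark}
No free lunch cannot be replaced by the opposite bound $\psi_i(B)\ge\underline x_i$, where $\underline x_i=\inf_{x\in B^*}x_i$, because \eqref{eq:counter} satisfies that bound. To see this, suppose that $\underline x_i$ is finite and let $u=h_B$. The function $g(s)=u(e^i)+su(e^b)-u(e^i+se^b)$ is concave and nondecreasing, with $g(0)=0$. So $\Lambda_{ibc}(u)$ is at most its left derivative at 1, which is at most $g(1)$. Every marginal claim of $i$ is at least $\underline x_i$, so $g(1)\le u(e^i)-\underline x_i$ and $\Sh_i(B)\ge\underline x_i+(u(e^i)-\underline x_i)/n$. Fewer than $n^2$ triples have $a=i$, and the bound follows.
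\end{remark}

\begin{remark}
Some use of the axiom of choice in the counterexample is unavoidable. The proof of Theorem~\ref{thm:main}(a) needs only dependent choice, and uses measurability only to ensure that certain subsets of $2^E$ have the Baire property. \citet{shelah84} shows that, if ZF is consistent, so is ZF with dependent choice and the statement that every set of reals has the Baire property. In that theory, the basic axioms alone characterise the random-order values for every $n$.
\end{remark}

\section{Surpluses and deficits}\label{sec:surplus}

\citet{cj25}, following \citet{green05}, also allow an alternative to carry a surplus or deficit that belongs to no player. Let $\mathcal C$ be the set of problems in $\R^{n+1}$, where coordinate $n+1$ is the surplus. A solution is now a map $\phi:\mathcal C\to\R^n$, and efficiency requires that $\phi_N(C)=\max_{x\in C}(x_N+x_{n+1})$. Additivity, monotonicity, and symmetry are as before, for players in $N$; in monotonicity, the surplus is among the coordinates held fixed.

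For $i\in N$, write $\tilde x_i=x_i+x_{n+1}/n$. Their axiom of compromise, which replaces the dummy property, reads as follows.

\begin{axiom}[Compromise]
$\inf_{x\in C^*}\tilde x_i\le\phi_i(C)\le\sup_{x\in C}\tilde x_i$ for each $i\in N$.
\end{axiom}

Define the game $\tilde v_C$ by $\tilde v_C(S)=\sup_{x\in C}\tilde x_S$.

\begin{theorem}\label{thm:surplus}
A solution on $\mathcal C$ satisfies efficiency, compromise, additivity, and monotonicity if and only if it is a random-order value of $\tilde v_C$. The Shapley value of $\tilde v_C$ is the only such solution that satisfies symmetry.
\end{theorem}

Thus a coalition's claim includes its per capita share of the surplus. Theorem 2 of \citet{cj25} instead uses the claims $\sup_{x\in C}(x_S+x_{n+1})$, but the resulting solution violates compromise. Indeed, let $n=2$ and $C=\ch\{(0,0,0),(-1,-3,2)\}$. Both alternatives have $\tilde x_1=0$, so compromise forces $\phi_1(C)=0$. Their formula gives $1/2$ if the empty coalition claims zero, as in their examples, and $-1/2$ if it is read literally.

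\subsection{Proof that the solutions satisfy the axioms}

The supremum defining $\tilde v_C(S)$ may be taken over $C^*$. So every marginal claim of $i$ lies between the two bounds in the axiom of compromise. The other axioms and the statement about symmetry follow as in Section~\ref{sec:existence}, using the problems $B_T\times(-\infty,0]$ in place of $B_T$.

\subsection{Proof that no other solution satisfies the axioms}

\emph{Step 1:} We treat finite problems. For a nonempty finite $X\subset\R^{n+1}$, let
\[
g_X(p,z)=\max_{x\in X}\,(p\cdot\tilde x+zx_{n+1})\qquad\text{for }(p,z)\in\R^n_+\times\R .
\]
The support function of $\ch(X)$ at $(p,p_{n+1})$ is $g_X(p,p_{n+1}-p_N/n)$, and $g_{X+Y}=g_X+g_Y$. So $L(g_X-g_Y)=\phi(\ch X)-\phi(\ch Y)$ is a well-defined additive map on the space of such differences. This space is closed under maxima and minima and contains the functions $g_S$ of Section~\ref{sec:finite}. Let $P_i$ set $p_i$ to zero while keeping $z$ fixed.

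Property (E) holds with $(e^N,0)$ in place of $e^N$. For (D), note that $P_ig_X=g_Y$, where $Y$ is obtained by resetting the $i$th coordinate of each point of $X$ so that $\tilde y_i=0$. The Pareto frontier of $\ch(Y)$ lies in the convex hull of $Y$, so compromise gives $\phi_i(\ch Y)=0$. For (M), if $g_X-g_Y$ is nonnegative and is zero where $p_i=0$, then the same is true of the difference of the support functions, and \eqref{eq:proj} and Lemma~\ref{lem:mon} apply.

Steps 1--3 of Section~\ref{sec:finite} now go through with $(e^S,0)$ in place of $e^S$. Since $g_X(e^S,0)=\tilde v_{\ch X}(S)$, the solution $\phi$ agrees on finite problems with a random-order value $R$ of $\tilde v_C$.

\medskip
\emph{Step 2:} We treat general problems. Return to ordinary support functions, now on $\R^{n+1}_+$, and define $\theta$, $P_i$, $K_S$, and $V_S$ for $i\in N$ and $S\subseteq N$ as in Section~\ref{sec:general}. Then $\sum_i\theta_i=0$ and $\theta$ vanishes on $\Vf$.

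Lemma~\ref{lem:inside} holds with
\[
Q=\{x\le\bar x:x_{-i}\in F_{-i}\text{ and }\tilde x_T\le\tilde v_C(T)\text{ for all }T\subseteq N\},
\]
where $\bar x$ is an upper bound of the problem $C$ under consideration. Lemma~\ref{lem:face} is unchanged.

In Lemma~\ref{lem:nfl}, translate $C$ so that $\sup_{x\in C}\tilde x_j=0$, and choose $x^T\in C$ with $\tilde x^T_T\ge\tilde v_C(T)-\varepsilon$. Obtain $y^T$ by lowering each of the $n$ coordinates other than $j$ by $\varepsilon$ and then choosing $y^T_j$ so that $\tilde y^T_j=0$. Let $C'$ be the enlarged problem. As before, $\theta(h_C)=\theta(h_{C'})$. Compromise gives $\phi_j(C')\le0$, while $R_j(C')\ge-(n+1)\varepsilon$. So the lemma holds, and the induction at the end of Section~\ref{sec:general} yields $\phi=R$.

\appendix
\section{Independence of the axioms}

Let $n\ge3$. We show that no axiom can be removed from either characterisation of the Shapley value in Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} deals with measurability and no free lunch, and any fixed order deals with symmetry. For each basic axiom, we give a continuous, anonymous solution that satisfies no free lunch and the other three basic axioms but differs from $\Sh$. Write $v=v_B$.

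\emph{Efficiency.} Let $\psi_i=v(N)-v(N\setminus i)$. This is feasible because $(n-1)v(N)\le\sum_iv(N\setminus i)$. It is inefficient at $\ch\{e^1,\dots,e^n\}$.

\emph{Dummy property.} Let $\psi_i=v(i)+\frac1n\big(v(N)-\sum_jv(j)\big)$, a solution from \citet{moulin85} that is discussed in the appendix of \citet{cj25}. It gives $-1/n$ to player 1 at $\ch\{e^2,e^3\}$.

For the remaining two axioms, let $\eta=1/(2n^2)$ and
\[
d_{ij}(\alpha,\beta)=\alpha v(i)+\beta v(j)-h_B(\alpha e^i+\beta e^j)\qquad\text{for }\alpha,\beta\ge0.
\]
This function is nonnegative, homogeneous, and nondecreasing in each argument, and it is zero if $i$ or $j$ is a dummy. Moreover, $v(i)-\Sh_i\ge\sum_{j\ne i}d_{ij}(1,1)/(n(n-1))$. In each of the next two solutions, the $j$th summand is antisymmetric in $i$ and $j$ and is at most $2d_{ij}(1,1)$ in absolute value. This gives efficiency, the dummy property, and no free lunch. Both solutions differ from $\Sh$ at $\ch\{e^1,2e^2\}$.

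\emph{Monotonicity.} Let $\psi_i=\Sh_i+\eta\sum_{j\ne i}\big(d_{ij}(2,1)-d_{ij}(1,2)\big)$. This solution is additive.

\emph{Additivity.} Let $\psi_i=\Sh_i+\eta\sum_{j\ne i}\sin\big(v(i)-v(j)\big)\sin d_{ij}(1,1)$. To check monotonicity, suppose that adding a point as in the axiom raises $v(i)$ by $\delta$ and $v(\{i,j\})$ by $\delta_j$. It leaves $v(j)$ unchanged for $j\ne i$, so the $j$th summand changes by at most $2\delta+\delta_j$. Meanwhile $\Sh_i$ rises by at least $\delta/n+\sum_{j\ne i}\delta_j/(n(n-1))$. Hence $\psi_i$ does not fall.

\end{document}
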